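\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Sharp Threshold and Macroscopic Extent of Collective Oscillation\\ in Graded Arrays of Non-Oscillatory Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tissue can be rhythmic although each of its cells has a stable resting state. Ma and Yoshikawa found this numerically in a chain of FitzHugh--Nagumo cells, graded from bistable to mono-stable. We prove that such a gradient forces oscillation in arrays of any dimension. Let $\epsilon$ be the recovery rate of the inhibitor and $\beta$ its gain. For every $\epsilon<\beta$, in a large array with a strongly bistable region, almost every stimulated solution oscillates forever. This holds for coupling strengths from order one to order $N^2$, where $N$ is the side of the array. For $\epsilon\ge\beta$ all solutions converge, so the threshold is sharp. With slow recovery, coupling at least $N$ and extremely weak noise, a fraction of the cells that is independent of $N$ keeps switching between ON and OFF. We also prove sustained oscillation for the original 20-cell chain.
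\end{abstract}

\maketitle

\section{Introduction}

Rhythms in living tissue are commonly traced to cells that are clocks on their own. Coupling can also create a rhythm. Smale gave the first example~\cite{Smale}, and rigorous criteria for oscillation and chaos in diffusively coupled stable units followed~\cite{TY,PGN,NPQT}. These works concern identical units. Diversity among excitable cells is another source of rhythm~\cite{Cartwright,Boschi}.

Ma and Yoshikawa~\cite{MY} considered the ordered diversity produced by a morphogen. Their chain is bistable near its ends and mono-stable in the middle, and only the activator passes between cells. Their simulations showed a large group of cells switching ON and OFF indefinitely. They derived approximate conditions by assigning constant values to the neighbors of one cell, and they asked for an analytical treatment and an extension to three dimensions.

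The closest theory concerns individual fronts on a line. A standing front loses stability at the Ising--Bloch bifurcation~\cite{HM}, and a front or pulse held by an inhomogeneity can start to oscillate~\cite{Bode,PL,PLB}. Near such a bifurcation, front motion has been reduced rigorously to ordinary differential equations~\cite{EIK}. A Hopf bifurcation has also been proved for a medium with an intrinsically oscillatory core~\cite{Ambrosio}. These results are local: they do not exclude that the tissue settles into some other stationary pattern. All regular non-constant patterns can be shown to be unstable in convex domains~\cite{CH,Matano,CMKS}, but that result needs a homogeneous continuum. Both gradients and discreteness can pin a front~\cite{Keener,CP}.

In this paper, we control these two pinning effects together. We show that \emph{all} stationary patterns available to the stimulated tissue are unstable, in any dimension and without assuming a symmetry, a front shape or a nearby bifurcation. Instability alone might only make a thin interface tremble. We therefore go on to show that, for slow recovery, the oscillation fills a finite fraction of the volume.

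\section{Description of the model}

\subsection{Cellular array}

Cells $i\in\{1,\dots,N\}^d$ sit at the points $x_i=(i-\mathbf 1)/(N-1)$ of the unit cube and obey
\begin{equation}\label{model}
\dot u_i=F_i(u,v)\equiv\Gamma_i h(u_i)-v_i+D(\Delta u)_i,\qquad
\dot v_i=\epsilon(\beta u_i-v_i).
\end{equation}
Here $h(u)=u(u-\alpha)(1-u)$, $0<\alpha<1/2$, and $\beta,\epsilon,D>0$. The nearest-neighbor Laplacian $\Delta$ has zero-flux boundaries. For $d=1$ this is the model of Ref.~\cite{MY}. The rest state $u=v=0$ is asymptotically stable, both for an isolated cell and for the array, so a stimulus is needed.

We write
\[
g_i(u)=\Gamma_ih(u)-\beta u,\qquad H(u)=\int_0^uh,\qquad u_c=\frac{1+\alpha}{3}.
\]
The knees of the cubic, where $h'=0$, are $k_-<k_+$. The largest eigenvalue of the symmetric matrix
\[
A(u)=D\Delta+\mathrm{diag}\big(\Gamma_ih'(u_i)\big)
\]
is denoted by $\lambda(u)$.

\subsection{Active factor and bistability}

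Let $\Gamma_i=\Gamma(x_i)$, where $\Gamma$ is a positive $C^2$ function on the closed cube. Choose $m<0$ and $M>1$ with
\begin{equation}\label{rect}
\Gamma_{\min}h(M)<\beta m,\qquad \Gamma_{\min}h(m)>\beta M .
\end{equation}
This is always possible and gives the usual invariant rectangle~\cite{RS}. We assume only that the tissue is mono-stable somewhere and strongly bistable somewhere else:
\begin{equation}\label{hyp}
\Gamma_{\min}<\frac{4\beta}{(1-\alpha)^2},\qquad \Gamma_{\max}h(u_c)>\beta M .
\end{equation}
For $\alpha=0.3$ and $\beta=0.5$, we may take $m=-0.3$ and $M=1.08$ for any profile with $2.4\le\Gamma_{\min}\le4.08$ and $\Gamma_{\max}\ge16.5$. The profile of Ref.~\cite{MY},
\begin{equation}\label{profile}
\Gamma(x)=\Gamma_0\cosh(5x-2.5)/\cosh 2.5,
\end{equation}
qualifies for $16.5\le\Gamma_0\le25$. The value $\Gamma_0=15$ used there is treated separately in Theorem~\ref{t3}.

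\subsection{Stimulated states}

By Eqs.~(\ref{rect}) and (\ref{hyp}) we can fix an interior point $x_*$, with $\Gamma_*=\Gamma(x_*)$, and a number $V$ such that
\[
\beta M<V<\min\{\Gamma_*h(u_c),\ \Gamma_{\min}h(m)\}.
\]
Let $B_r$ be the ball of radius $r$ about $x_*$. Fix $\rho>0$ so small that $B_{4\rho}$ lies in the cube and $|\Gamma(x)-\Gamma_*|\,|h(u)|\le(V-\beta M)/2$ for $x\in B_{3\rho}$ and $u\in[m,M]$.

A state is \emph{stimulated} if $m\le u_i\le M$ and $\beta m\le v_i\le\beta M$ for all $i$, and $u_i\ge1$ for $x_i\in B_{3\rho}$. Thus one patch is switched ON, and the rest of the tissue is arbitrary within the rectangle.

Below, $C,c,K$ are positive constants that do not depend on $N$, $D$ or $\epsilon$.

\section{Self-sustained collective oscillation}

\subsection{Birth and death of oscillation}

\begin{theorem}\label{t1}
(a) There is a constant $K$ with the following property. If
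\begin{equation}\label{cond}
\epsilon<\beta-K\Big(\frac1D+\frac{\sqrt D}{N}\Big),
\end{equation}
then there is $\delta>0$, depending on the parameters of the array, such that
\begin{equation}\label{osc}
\max_i\Big(\limsup_{t\to\infty}u_i-\liminf_{t\to\infty}u_i\Big)\ge\delta
\end{equation}
for Lebesgue-almost every stimulated initial state.

(b) If $\epsilon\ge\beta$, every solution converges to an equilibrium, for all $N$, $D$ and positive $\Gamma_i$.
\end{theorem}

For each $\epsilon<\beta$, oscillation therefore occurs throughout the window
\[
\frac{2K}{\beta-\epsilon}<D<\Big(\frac{\beta-\epsilon}{2K}\Big)^2N^2 .
\]
A given profile satisfying Eq.~(\ref{hyp}) can sustain oscillation, for some size and coupling, if and only if $\epsilon<\beta$.

\subsection{Population of oscillating cells}

Fix any levels $k_-<\theta_-<\theta_+<k_+$. A cell is ON if $u_i>\theta_+$ and OFF if $u_i<\theta_-$. For $\alpha=0.3$ one may take $0.14$ and $0.72$. We call a solution \emph{$\kappa$-collective on $[0,t]$} if at least $\kappa N^d$ cells each spend more than $\kappa t$ of that time ON and more than $\kappa t$ OFF.

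We now allow a small input $\sigma\xi_i(t)$, with $|\xi_i|\le1$, to be added to $\dot u_i$.

\begin{theorem}\label{t2}
There are $\kappa>0$ and $K$, independent of $N$ and $D$, with the following property. If $N\le D\le N^2/K$, there are $\nu,\epsilon_0>0$, depending on $N$ and $D$, such that the following hold for $\epsilon\le\epsilon_0$ and every stimulated initial state.

(a) Let $0\le\sigma\le\epsilon$ and $t\ge\epsilon^{-2}$. Either the solution is $\kappa$-collective on $[0,t]$, or $\lambda(u)>\nu$ during at least a fraction $\nu$ of $[0,t]$.

(b) Let the $\xi_i$ be constant on unit time intervals, with independent values uniform on $[-1,1]$, and let $\exp(-\epsilon^{-1/5})\le\sigma\le\epsilon$. Then, with probability one, the solution is $\kappa$-collective on $[0,t]$ for all large $t$.
\end{theorem}

Part (a) includes the noiseless system. Its second alternative describes a canard, that is, a solution that lingers on repelling states of the fast dynamics. Part (b) shows that noise smaller than any power of $\epsilon$ removes this alternative.

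A front is about $\sqrt D$ cells wide. When $D=N$, one front occupies a fraction of order $N^{-1/2}$ of the tissue, whereas the switching cells occupy at least the fixed fraction $\kappa$.

\subsection{The original chain}

\begin{theorem}\label{t3}
Take the parameters of Fig.~3 of Ref.~\cite{MY}: $d=1$, $N=20$, $\alpha=0.3$, $\beta=0.5$, $\epsilon=0.02$, $D=0.7$, and Eq.~(\ref{profile}) with $\Gamma_0=15$. Then Eq.~(\ref{osc}) holds, with some $\delta>0$, for almost every initial state in the set
\begin{equation}\label{S20}
-0.3\le u_i\le1.08,\qquad -0.15\le v_i\le0.54,\qquad u_1\ge0.72 .
\end{equation}
\end{theorem}

The interior of this set contains the state with $u_1=1$ and all other variables zero.

\section{Discussion and proofs}

Put $\eta=\sqrt D/(N-1)$. By enlarging $K$, we may assume in Theorems~\ref{t1}(a) and \ref{t2} that $\eta$ and $1/D$ are as small as we wish.

\subsection{The wall that stays ON}

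We first show that the stimulus is never lost. The method of stationary barriers is standard; see Ref.~\cite{CP} for its use in heterogeneous FitzHugh--Nagumo media.

\begin{lemma}\label{wall}
There is a compact, forward invariant set $S$ that contains all stimulated states and on which $u_i>k_+$ for $x_i\in B_{\rho/2}$. It remains invariant for small $\sigma$.
\end{lemma}

\emph{Proof.} The roots of $\Gamma_*h=V$ satisfy $m<r_1<0<r_2<u_c<k_+<r_3<1$. Their sum is $3u_c$, so $r_1+r_3>2r_2$. Let $U$ be a solution of $U'=\sqrt{\Gamma_*/2}\,(U-r_1)(r_3-U)$ that increases from $r_1$ to $r_3$. It approaches its limits exponentially, and
\[
U''+\Gamma_*h(U)-V=\tfrac12\Gamma_*(U-r_1)(r_3-U)(r_1+r_3-2r_2)\ge0 .
\]
Take a smooth cutoff $0\le\chi\le1$, equal to 1 on $B_{2\rho}$ and to 0 outside $B_{3\rho}$. Set
\[
\ell(x)=\chi\,U(\phi/\eta)+(1-\chi)m,\qquad \phi(x)=\frac{\rho^2-|x-x_*|^2}{2\rho},
\]
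and $\ell_i=\ell(x_i)$. We have $|\nabla\phi|^2=1-2\phi/\rho$, and the third derivatives of $\ell$ are $O(\eta^{-3})$. Taylor's formula gives $D\Delta\ell=U''+O(\eta+D^{-1/2})$ in $B_{2\rho}$ and $D\Delta\ell=O(\eta+D^{-1/2})$ elsewhere.

In $B_{3\rho}\setminus B_{2\rho}$ we have $m\le\ell\le r_1+O(\eta)$, hence $\Gamma_*h(\ell)\ge V-O(\eta)$. Outside $B_{3\rho}$ we have $\Gamma h(\ell)>V$. At every cell, therefore,
\[
\Gamma_ih(\ell_i)+D(\Delta\ell)_i-\beta M\ge\tfrac12(V-\beta M)-O(\eta+D^{-1/2})>0 .
\]
Define $S=\{\ell_i\le u_i\le M,\ \beta m\le v_i\le\beta M\}$. The last inequality gives $F_i>0$ on the face $u_i=\ell_i$, and Eq.~(\ref{rect}) gives $F_i<0$ on the face $u_i=M$. The flow does not point outward on the $v$ faces. Finally, $\ell<1$ everywhere, and $\ell\to r_3$ uniformly on $B_{\rho/2}$ as $\eta\to0$. \qed

\medskip
We also need a test function for the mono-stable region. By Eq.~(\ref{hyp}) there is a smooth $\zeta\ge0$, supported in the interior of the cube and equal to 1 on some ball, such that
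\begin{equation}\label{zeta}
g_i(u)\le-cu\quad\text{for }u\ge0,\ x_i\in\mathrm{supp}\,\zeta,\qquad |D\Delta\zeta|\le C\eta^2 .
\end{equation}

\subsection{Discreteness, gradient and the mechanism of instability}

Reflect the array evenly across its faces to obtain a discrete torus of side $2N$. This does not change $\lambda(u)$, because the positive eigenvector of $A$ reflects to a positive eigenvector. Let $\av{\cdot}$ be the average over the torus, $\partial_j$ the forward difference in direction $j$, and $\nabla=(\partial_1,\dots,\partial_d)$. Put $P_t=e^{tD\Delta}$.

Let $A_j$ be the mean of $A(u)$ and its translate by one cell in direction $j$. Then $A_j\le\lambda(u)$ as a quadratic form. Following Casten, Holland and Matano~\cite{CH,Matano}, we test stability with a spatial derivative of the pattern.

\begin{lemma}\label{key}
If $(u,v)\in S$ and $F(u,v)=0$, then $w=\partial_ju$ satisfies $|w|\le C/\sqrt D$ and
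\begin{equation}\label{star}
\av{w\,\partial_jv}-\av{wA_jw}\le C\big(\av{w^4}+N^{-2}\big).
\end{equation}
\end{lemma}

The two terms on the right measure pinning by the lattice and by the gradient.

\emph{Proof.} The heat kernel on $\mathbb Z^d$ is a product of unimodal probability kernels, each of height at most $C/\sqrt{Dt}$. Hence $\|\partial_jP_tf\|_\infty\le C\|f\|_\infty/\sqrt{Dt}$. Since $u$ and $D\Delta u=v-\Gamma h(u)$ are bounded, the formula $u=\int_0^\infty e^{-t}P_t(u-D\Delta u)\,dt$ gives the bound on $w$.

Let an overbar denote the mean over the two ends of an edge in direction $j$, and put $\gamma=\partial_j\Gamma$. For our cubic, the following are exact:
\[
\partial_jh(u)=w\,\overline{h'(u)}+\tfrac12w^3,\qquad
w\,\overline{h(u)}=\partial_jH(u)+\tfrac1{12}w^2\partial_jh'(u).
\]
Also $\partial_j(\Gamma h)=\overline\Gamma\,\partial_jh+\gamma\overline h$ and $\overline{\Gamma h'}=\overline\Gamma\,\overline{h'}+\frac14\gamma\,\partial_jh'$. Apply $\partial_j$ to $v=D\Delta u+\Gamma h(u)$ and multiply by $w$. This yields
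\[
w\,\partial_jv-wA_jw=\tfrac12\overline\Gamma w^4+\gamma\,\partial_jH(u)-\tfrac16\gamma w^2\partial_jh'(u).
\]
The last term is at most $C|w|^3/N\le C(w^4+N^{-4})$ in size.

We sum the middle term by parts. The second difference of $\Gamma$ is $O(N^{-2})$, except next to the reflecting faces. There it is $O(N^{-1})$, on a fraction $O(N^{-1})$ of the cells. Thus $|\av{\gamma\,\partial_jH(u)}|\le CN^{-2}$. \qed

\medskip
The next lemma is a lattice form of De Giorgi's isoperimetric inequality~\cite{DG}.

\begin{lemma}\label{iso}
Let $|\partial_jy|\le\tau$ for all $j$, and let $a<b$. Let $p_-$, $p_+$ and $p_0$ be the fractions of cells with $y\le a$, with $y\ge b$, and with $a-\tau<y<b+\tau$. Then
\[
(b-a)\,p_-p_+\le N\sqrt{d\,p_0\av{|\nabla y|^2}} .
\]
\end{lemma}

\emph{Proof.} Let $\tilde y$ be $y$ truncated to $[a,b]$. The mean of $|\tilde y_i-\tilde y_k|$ over pairs of cells is at least the left side. Every translation of the torus takes at most $N$ steps in each direction, so this mean is at most $N\sum_j\av{|\partial_j\tilde y|}$. The differences $\partial_j\tilde y$ vanish outside the cells counted by $p_0$. The Cauchy--Schwarz inequality finishes the proof. \qed

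\subsection{Conditions for oscillation}\label{sec:t1}

We now prove Theorem~\ref{t1}. Equilibria satisfy $v=\beta u$ and
\begin{equation}\label{eq}
g_i(u_i)+D(\Delta u)_i=0 .
\end{equation}
Evaluating this at the smallest and largest component gives $0\le u_i\le1$. There are finitely many equilibria, because Eq.~(\ref{eq}) expresses each $u_i^3$ as a polynomial of degree at most two, so the associated quotient algebra has finite dimension.

\emph{Every equilibrium in $S$ has an interface.} Put $G=\av{|\nabla u|^2}$. We apply Lemma~\ref{iso} to $u$ with $a=\alpha/3$, $b=2\alpha/3$ and $\tau=\alpha/6$. This choice of $\tau$ is allowed for large $D$ by Lemma~\ref{key}.

Lemma~\ref{wall} gives $p_+\ge c$. Multiplying Eq.~(\ref{eq}) by $\zeta$ and using Eq.~(\ref{zeta}) gives $\av{\zeta u}\le C\eta^2$, so $p_-\ge c$ for small $\eta$. Next multiply Eq.~(\ref{eq}) by $\psi=\max\{u(\alpha-u),0\}$. Since $g_i(u)\le-\beta u$ on $[0,\alpha]$,
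\[
\beta\av{u\psi}\le-D\av{\nabla\psi\cdot\nabla u}\le CDG .
\]
Hence $p_0\le CDG$, and Lemma~\ref{iso} gives $G\ge c/(N\sqrt D)$.

\emph{Every equilibrium in $S$ is unstable.} Sum Eq.~(\ref{star}) over $j$, using $v=\beta u$ and $w^2\le C/D$. We get $(\beta-\lambda)G\le C(G/D+N^{-2})$, and so
\begin{equation}\label{lam}
\lambda(u)\ge\beta-K\Big(\frac1D+\frac{\sqrt D}N\Big).
\end{equation}
On the principal eigenvector of $A$, the linearization of Eq.~(\ref{model}) acts as
\[
\begin{pmatrix}\lambda&-1\\ \epsilon\beta&-\epsilon\end{pmatrix}.
\]
Under Eq.~(\ref{cond}) its trace is positive, so it has an eigenvalue with positive real part.

For a standing front in a homogeneous continuum, $\lambda=\beta$, and $\epsilon=\beta$ is the known Ising--Bloch point~\cite{HM}. Equation~(\ref{lam}) shows that this value governs all stimulated patterns of the graded lattice.

\emph{Almost every solution oscillates.} This step follows the reasoning used for oscillation in the sense of Yakubovich~\cite{TY,PGN}. By the center-stable manifold theorem~\cite{Shub}, a linearly unstable equilibrium has a neighborhood in which all forward-trapped orbits lie on a submanifold of positive codimension. The initial states that are eventually trapped near one of the finitely many equilibria in $S$ thus form a countable union of null sets.

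Suppose that a solution in $S$ violates Eq.~(\ref{osc}). Eventually $u$ stays within $O(\delta)$ of some vector $u^*$, and $v$ stays within $O(\delta)$ of $\beta u^*$. Averaging the $u$ equation over a long time shows that $u^*$ solves Eq.~(\ref{eq}) up to $O(\delta)$. By compactness, if $\delta$ is small enough the solution is trapped in one of the neighborhoods above. This proves (a).

\emph{Convergence for $\epsilon\ge\beta$.} We use a Lyapunov function of a standard type (compare Ref.~\cite{AABR}). Put $y=\beta u-v$ and
\[
\mathcal E(u)=\sum_i\Big(\frac\beta2u_i^2-\Gamma_iH(u_i)\Big)+\frac D2\sum_{\text{edges }ik}(u_i-u_k)^2 .
\]
With $\mathcal E'$ the gradient in $u$, we have $\dot u=y-\mathcal E'$ and $\dot y=\beta\dot u-\epsilon y$. Therefore
\[
\frac{d}{dt}\Big(\mathcal E+\frac{|y|^2}{2\beta}\Big)=-|\mathcal E'|^2-\Big(\frac\epsilon\beta-1\Big)|y|^2 .
\]
The function on the left is coercive. By LaSalle's principle $u$ approaches the finite set $\{\mathcal E'=0\}$, so it converges. Then $v$ converges too. This proves (b). \qed

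\subsection{Why a finite fraction of the tissue must oscillate}

The idea behind Theorem~\ref{t2} is as follows. Stability of the fast dynamics forces the time-averaged activity to vary only on the scale of the whole tissue. It also forces most cells to be ON or OFF at most times. A cell with an intermediate average must then alternate between the two.

\begin{lemma}\label{meas}
There are $\kappa>0$ and $K$ such that the following holds for $N\le D\le N^2/K$. Let $\mu$ be a probability measure on $S$, with expectation $\E$. Suppose that $F=0$ and $\lambda(u)\le0$ almost surely, and that
\begin{equation}\label{bal}
\E v=\beta\,\E u,\qquad \E\av{|\nabla v|^2}=\beta\,\E\av{\nabla u\cdot\nabla v}.
\end{equation}
Then at least $\kappa N^d$ cells are ON with probability greater than $\kappa$ and also OFF with probability greater than $\kappa$.
\end{lemma}

\emph{Proof. Step 1: the mean activity varies slowly.} Put $w_j=\partial_ju$ and $Q_j=-\av{w_jA_jw_j}\ge0$. Since $w_j^4\le C/D^2\le C/N^2$, Eqs.~(\ref{star}) and (\ref{bal}) give
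\[
\beta^{-1}\E\av{|\nabla v|^2}+\sum_j\E Q_j\le CN^{-2}.
\]
Put $y=\E u=\E v/\beta$. By Jensen's inequality,
\begin{equation}\label{H1}
\av{|\nabla y|^2}\le CN^{-2},\qquad D\,\E Q_j\le C\eta^2 .
\end{equation}

\emph{Step 2: interfaces are sparse.} Write $w=w_j$. The matrix $A_j-D\Delta$ is diagonal and bounded, so $e^{tA_j}\ge e^{-Ct}P_t$ entry by entry. Since $|w(i)||w(k)|-w(i)w(k)\ge0$ for any two cells,
\[
e^{-Ct}\big(\av{|w|P_t|w|}-\av{wP_tw}\big)\le\av{|w|e^{tA_j}|w|}-\av{we^{tA_j}w}\le tQ_j .
\]
The last inequality uses $1+tA_j\le e^{tA_j}\le1$ as quadratic forms. The spectral theorem also gives
\[
\av{|w|P_t|w|}\ge\av{|w|}^2,\qquad \av{wP_tw}\le\av{u(-\Delta)P_tu}\le\frac C{Dt}.
\]
Combining these with $|w|\le C/\sqrt D$ and Eq.~(\ref{H1}), we obtain for every $t>0$
\[
D\,\E\av{w^2}\le C\big(D\,\E[\av{|w|}^2]\big)^{1/2}\le C\big(t^{-1}+te^{Ct}\eta^2\big)^{1/2}.
\]
Taking first $t$ large and then $\eta$ small makes $D\,\E\av{|\nabla u|^2}$ as small as we wish, uniformly in $N$ and $\mu$.

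\emph{Step 3: most cells are ON or OFF.} Test $A\le0$ with $\psi=\max\{h'(u),0\}$. This gives
\[
\Gamma_{\min}\av{\psi^3}\le D\av{|\nabla\psi|^2}\le CD\av{|\nabla u|^2}.
\]
Let $q_i=\mu(\theta_-\le u_i\le\theta_+)$. Since $h'\ge c$ on $[\theta_-,\theta_+]$, Step 2 shows that, for any given $\kappa$, we have $\av q\le\kappa^2$ once $\eta$ is small. At most a fraction $\kappa$ of the cells then have $q_i>\kappa$.

\emph{Step 4: counting.} Suppose that the conclusion fails. Apart from a fraction $2\kappa$, every cell is then either \emph{high} (ON with probability at least $1-2\kappa$) or \emph{low} (OFF with probability at least $1-2\kappa$). High cells have $y_i\ge\theta_+-C\kappa$, and low cells have $y_i\le\theta_-+C\kappa$.

Apply Lemma~\ref{iso} to $y$, with $[a,b]$ the middle third of $[\theta_-,\theta_+]$ and $\tau=C/\sqrt D$. For small $\kappa$ and large $D$ we have $p_0\le2\kappa$. Lemma~\ref{wall} gives $p_+\ge c$, so Eq.~(\ref{H1}) gives $p_-\le C\sqrt\kappa$. Thus all but a fraction $C\sqrt\kappa$ of the cells are high.

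This is impossible in the mono-stable region. Indeed, Eq.~(\ref{zeta}) now gives $\E\av{\zeta g(u)}\le-c+C\sqrt\kappa$. On the other hand, $F=0$ and Eq.~(\ref{bal}) give $\E g(u)=-D\Delta y$, so $\E\av{\zeta g(u)}\ge-C\eta^2$. The constants do not depend on $\kappa$. Choosing first $\kappa$ and then $\eta$ small gives a contradiction. \qed

\medskip
In the rest of this subsection $N$ and $D$ are fixed. Primed constants may depend on them and, in part (b), on $\nu$.

\emph{Proof of Theorem~\ref{t2}(a).} The function $W=\mathcal E(u)-\beta|u|^2/2+u\cdot v$ has $u$-gradient $-F$. For $\sigma\le\epsilon$ we therefore have $\dot W\le-|F|^2+C'\epsilon$ on $S$. Hence
\begin{equation}\label{diss}
\int_0^t\big(|F|^2+|\dot u|^2+|\dot v|^2\big)\,dt\le C'(1+\epsilon t).
\end{equation}
If (a) fails, there are $\nu_n,\epsilon_n\to0$, times $t_n\ge\epsilon_n^{-2}$, and solutions for which neither alternative holds. Let $\mu_n$ be their normalized occupation measures on $[0,t_n]$. Along a subsequence, $\mu_n$ converges weakly to a measure $\mu$ on $S$.

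Equation~(\ref{diss}) gives $F=0$ almost surely for $\mu$, and $\mu_n(\lambda>\nu_n)<\nu_n$ gives $\lambda\le0$ almost surely. Integrate the time derivatives of $v$ and $\av{|\nabla v|^2}$ over $[0,t_n]$ and divide by $\epsilon_nt_n\to\infty$. This gives Eq.~(\ref{bal}), so Lemma~\ref{meas} applies. ON and OFF are open conditions, so its conclusion also holds for $\mu_n$ with $n$ large. This is a contradiction. \qed

\medskip
\emph{Proof of Theorem~\ref{t2}(b).} We adapt the two-trajectory argument of Jin \emph{et al.} for escape from saddle points~\cite{Jin}. Divide time into windows of length
\[
T=\lceil(4/\nu)\ln(1/\sigma)\rceil\le C'\epsilon^{-1/5}.
\]
Call a window \emph{quiet} if the state stays within distance $r=r_0/T$ of its starting point. The small constant $r_0$ is chosen below, independently of $\epsilon$. A window that is not quiet contributes at least $r^2/T$ to Eq.~(\ref{diss}). Such windows thus have upper density at most $C'\epsilon T^4/r_0^2=O(\epsilon^{1/5})$.

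Consider a window, with time shifted to $[0,T]$, that starts at a state with $\lambda\ge\nu/2$. Let $\varphi$ be the unit principal eigenvector of $A$ there. Take two noise realizations that differ only during the first unit of time, by $s\varphi$, and suppose that both make the window quiet. The difference $Z$ of the two solutions obeys
\[
\dot Z=(J+R(t))Z+\sigma s\,(\varphi,0)\,1_{[0,1]}(t),\qquad Z(0)=0,\qquad J=\begin{pmatrix}A&-I\\0&0\end{pmatrix},
\]
where $\|R\|\le C'(r+\epsilon)$ and $\|e^{tJ}\|\le C'e^{\lambda t}$. Choose $r_0$ and $\epsilon_0$ so that $C'^2(r+\epsilon)T\le1/3$.

If $R$ were zero, $e^{-\lambda t}|Z|$ would be at most $b=\sigma|s|(1-e^{-\lambda})/\lambda$, with equality for $t\ge1$. By Duhamel's formula, $R$ changes $e^{-\lambda t}Z$ by at most one third of $\sup_te^{-\lambda t}|Z|$. This supremum is therefore at most $3b/2$, and $|Z(T)|\ge be^{\lambda T}/2$. Since $|Z(T)|\le2r$ and $e^{-\lambda T}\le\sigma^2$, we get $|s|\le C'\sigma$.

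By Fubini's theorem along lines parallel to $\varphi$, such a window is quiet with probability at most $C'\sigma$, conditionally on the past. The strong law for bounded martingale differences shows that quiet windows starting with $\lambda\ge\nu/2$ almost surely have upper density at most $C'\sigma$.

In every other quiet window $\lambda\le\nu$ throughout, because $\lambda$ is Lipschitz and $r$ is small. The long-time fraction with $\lambda>\nu$ is thus $O(\epsilon^{1/5})$. This is less than $\nu$ for small $\epsilon_0$, and (a) completes the proof. \qed

\subsection{The chain of twenty cells}

We prove Theorem~\ref{t3} by elementary inequalities. Each bound on a cubic below is checked at the endpoints of the interval and at the critical points, using
\[
h'(u)=\tfrac{79}{300}-3(u-u_c)^2,\qquad u_c=\tfrac{13}{30}.
\]
To three decimals, $\Gamma_1,\dots,\Gamma_{10}$ are
\[
15,\ 11.583,\ 8.972,\ 6.987,\ 5.488,\ 4.371,\ 3.559,\ 2.995,\ 2.639,\ 2.467 .
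\]
The set (\ref{S20}) is forward invariant by Eq.~(\ref{rect}) and because, at $u_1=0.72$,
\[
\dot u_1\ge15h(0.72)-0.54-0.7\times1.02>0.016 .
\]
By the argument of Sec.~\ref{sec:t1}, it suffices to show that every equilibrium with $u_1\ge0.72$ has $\lambda>0.02$. Recall that $0\le u_i\le1$. Put $z_i=u_i-u_{i+1}$, $f_i=g_i/0.7$ and $\Phi_i(u)=2u-f_i(u)$. Equation~(\ref{eq}) takes the equivalent forms
\begin{equation}\label{rec}
z_{i-1}=z_i-f_i(u_i),\qquad u_{i-1}+u_{i+1}=\Phi_i(u_i).
\end{equation}

\emph{Step 1: $u_6,u_7<0.5$.} The cooperative system $\dot u=g(u)+D\Delta u$, started from $u\equiv1$, decreases to a symmetric equilibrium that dominates all others. It suffices to treat this one, for which $z_{10}=0$.

For $i=8,9,10$ we have $f_i(u)\le-0.19u$. Equation~(\ref{rec}) then gives $u_9\ge1.19u_{10}$, $u_8\ge1.34u_9$ and $u_7\ge1.44u_8$. So $z_7\ge0.3u_7$, and $u_6\ge u_7$ since $f_7\le0$.

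Suppose that $u_6\ge0.5$. Then $z_6\ge0.24$. This is clear if $u_7\le0.25$, and otherwise it follows from $0.3u-f_7(u)\ge0.24$ on $[0.25,1]$. We now work outward:
\begin{itemize}
\item Since $f_6\le0.034$, and $u-f_6(u)\ge0.544$ for $u\ge0.5$, we get $z_5\ge0.206$ and $u_5\ge0.784$.
\item Since $f_5\le0.083$ for $u\ge0.784$, we get $z_4\ge0.123$ and $u_4\ge0.907$.
\item Since $f_4<0$ for $u\ge0.9$, we get $u_3>1$, which is impossible.
\end{itemize}

\emph{Step 2: $u_4>0.275$.} From $h(u)\ge-0.3u$ we get $u_i\ge0.7u_{i-1}/(1.9+0.3\Gamma_i)$. In particular,
\[
u_3\ge0.152u_2,\quad u_4\ge0.175u_3,\quad u_5\ge0.197u_4,\quad u_6\ge0.217u_5 .
\]
The equation of cell 1 and $u_2\ge0$ give $(u_1-0.3)(1-u_1)\le0.08$, so $u_1>0.85$. Moreover,
\begin{align*}
\Phi_2(u)-0.152u&<0.85&&\text{on }[0,0.82],\\
\Phi_3(u)-0.175u&<0.82&&\text{on }[0,0.745],\\
\Phi_4(u)-0.197u&<0.745&&\text{on }[0,0.275].
\end{align*}
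By Eq.~(\ref{rec}), these give in turn $u_2>0.82$, $u_3>0.745$ and $u_4>0.275$.

\emph{Step 3: consequences of stability.} Suppose that $\lambda\le0.02$. The tridiagonal matrix $(0.02-A)/0.7$ is then positive semidefinite. Its off-diagonal entries are $-1$, so its interior diagonal entries $b_i=(1.42-\Gamma_ih'(u_i))/0.7$ are positive. They satisfy
\begin{gather*}
b_3\le11.1,\qquad b_5\le7.6,\qquad b_6\le3.91,\qquad b_7\le3.56,\\
b_4\le30(u_4-u_c)^2-0.599,\qquad b_5\le24(u_5-u_c)^2-0.035,\qquad b_6\le19(u_6-u_c)^2+0.385,
\end{gather*}
where Step 1 was used for the constant bounds on $b_6$ and $b_7$. The block of cells 3--5 requires $b_4\ge1/b_3+1/b_5>0.22$. Hence $|u_4-u_c|>0.165$, and Step 2 gives $u_4>u_c$.

\emph{Step 4: the case $u_5<0.5$.} Put $X=u_4-u_c>0$ and $Y=u_c-u_5>-0.067$. Then
\[
X+Y=z_4\le\Phi_5(u_5)-1.217u_5<0.452 .
\]
The block of cells 3--6 requires the two numbers
\[
b_4-1/b_3\le30(X^2-0.15^2),\qquad b_5-1/b_6\le24(Y^2-0.11^2)
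\]
to be positive, with product at least 1. Positivity gives $X>0.15$ and $Y>0.11$. The product is then at most
\[
720\,(XY-0.0165)^2\le720\,(0.226^2-0.0165)^2<0.87,
\]
a contradiction.

\emph{Step 5: the case $u_5\ge0.5$.} We first show that $z_5<0.38$. Otherwise, the bounds $f_5\le0.163$ and $u-f_5(u)\ge0.457$ on $[0.5,1]$ give $z_4\ge0.217$ and $u_4\ge0.837$. Then $f_4(u_4)\le0.134$, so $z_3\ge0.083$ and $u_3\ge0.92$. Then $f_3(u_3)<0$ and $u_2>1$, which is impossible.

Now put $X=u_5-u_c>0$ and $Y=u_c-u_6>-0.067$, so that $X+Y<0.38$. The block of cells 5--7 requires
\[
1\le b_5(b_6-1/b_7)\le456X^2Y^2+2.64X^2 .
\]
If $Y\ge0$, then $X\le0.38$ and $XY\le0.19^2$, so the right side is below $0.98$. If $Y<0$, then $X\le0.447$ and $|XY|\le0.03$, so it is below $0.94$. This contradiction proves Theorem~\ref{t3}. \qed

\section{Concluding remarks}

We have shown that the oscillation found by Ma and Yoshikawa is a general consequence of a gentle passage from strongly bistable to mono-stable cells. It occurs in every dimension and for every recovery rate below $\beta$. For slow recovery and weak noise it involves a finite fraction of the tissue. The results include the continuum scaling $D\propto N^2$ with a small prefactor. Some lower bound on $D$ is necessary, because at weak coupling any arrangement of stable single-cell states persists as a stable pattern.

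The theorems establish persistent oscillation, but they do not show that it is periodic or determine its period. We have not evaluated $K$ and $\kappa$, and $\epsilon_0$ in Theorem~\ref{t2} depends on the array. It remains open whether a finite fraction of the cells switches for every fixed $\epsilon<\beta$ in the absence of noise.

\begin{thebibliography}{99}
\bibitem{Smale} S. Smale, in \emph{Lectures on Mathematics in the Life Sciences}, Vol.~6 (AMS, 1974).
\bibitem{TY} E. A. Tomberg and V. A. Yakubovich, Sib. Math. J. \textbf{30}, 641 (1989).
\bibitem{PGN} A. Pogromsky, T. Glad, and H. Nijmeijer, Int. J. Bifurcation Chaos \textbf{9}, 629 (1999).
\bibitem{NPQT} E. Nijholt, T. Pereira, F. C. Queiroz, and D. Turaev, arXiv:2308.10472.
\bibitem{Cartwright} J. H. E. Cartwright, Phys. Rev. E \textbf{62}, 1149 (2000).
\bibitem{Boschi} C. Degli Esposti Boschi \emph{et al.}, arXiv:nlin/0109018.
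\bibitem{MY} Y. Ma and K. Yoshikawa, Phys. Rev. E \textbf{79}, 046217 (2009); arXiv:0809.1697.
\bibitem{HM} A. Hagberg and E. Meron, Nonlinearity \textbf{7}, 805 (1994).
\bibitem{Bode} M. Bode, Physica D \textbf{106}, 270 (1997).
\bibitem{PL} A. Prat and Y.-X. Li, Physica D \textbf{186}, 50 (2003).
\bibitem{PLB} A. Prat, Y.-X. Li, and P. Bressloff, Physica D \textbf{202}, 177 (2005).
\bibitem{EIK} S.-I. Ei, H. Ikeda, and T. Kawana, Japan J. Indust. Appl. Math. \textbf{25}, 117 (2008).
\bibitem{Ambrosio} B. Ambrosio, arXiv:1608.03967.
\bibitem{CH} R. G. Casten and C. J. Holland, J. Differential Equations \textbf{27}, 266 (1978).
\bibitem{Matano} H. Matano, Publ. Res. Inst. Math. Sci. \textbf{15}, 401 (1979).
\bibitem{CMKS} S. Cygan, A. Marciniak-Czochra, G. Karch, and K. Suzuki, arXiv:2105.05023.
\bibitem{Keener} J. P. Keener, SIAM J. Appl. Math. \textbf{47}, 556 (1987).
\bibitem{CP} M. Courdurier and E. Paduro, arXiv:2609.14944.
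\bibitem{RS} J. Rauch and J. Smoller, Adv. Math. \textbf{27}, 12 (1978).
\bibitem{DG} E. De Giorgi, Mem. Accad. Sci. Torino (3) \textbf{3}, 25 (1957).
\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987), Theorem III.7.
\bibitem{AABR} F. Alvarez, H. Attouch, J. Bolte, and P. Redont, J. Math. Pures Appl. \textbf{81}, 747 (2002).
\bibitem{Jin} C. Jin, R. Ge, P. Netrapalli, S. M. Kakade, and M. I. Jordan, arXiv:1703.00887.
\end{thebibliography}

\end{document}
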